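\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\uh}{\upharpoonright}

\begin{document}

\title{The Random and C.E.\ Degrees That Contain a Deep Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set is deep in Bennett's sense if no computable time bound suffices to compress infinitely many of its initial segments optimally up to a constant. Every high degree contains a deep set, and no $K$-trivial degree does. We determine which Martin-L\"of random degrees and which c.e.\ degrees contain one. A random degree does if and only if it is high. A c.e.\ degree does if and only if it computes a function that dominates all computable functions wherever a computable upper bound on $K$ is tight. We then show that every non-high jump is the jump of a c.e.\ degree with no deep set, while deep c.e.\ sets can be low for $K$ up to any given $\Delta^0_2$ order. We also answer a question of Moser and Stephan.
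\end{abstract}

\maketitle

\section{Introduction}
Bennett \cite{Bennett} introduced logical \emph{depth} to single out the objects that can be recovered from their short descriptions only by long computations. The halting problem is such an object, whereas computable sequences and sequences of coin tosses are not. This paper is about the oracles from which a deep object can be computed.

We fix a universal prefix-free oracle machine $\U$ and identify numbers with binary strings when convenient. Let $K^A(x)$ be the length of a shortest $\pi$ with $\U^A(\pi)=x$, and let $K=K^\emptyset$. We write $K_s(x)$ when only programs that halt within $s$ steps are allowed, and put $K^t(x)=K_{t(|x|)}(x)$. The symbol $\leq^+$ denotes an inequality up to an additive constant. An \emph{order} is a nondecreasing unbounded function on $\N$. Standard facts that we use without a reference can be found in \cite{DH,Nies,Soare}.

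\begin{defn}
A set $X$ is \emph{deep} if
$$\lim_{n\to\infty}\big(K^t(X\uh n)-K(X\uh n)\big)=\infty$$
for every computable $t$. Otherwise $X$ is \emph{shallow}.
\end{defn}

By Bennett's slow growth law, $X\oplus A$ is deep whenever $X$ is. So the Turing degree of $A$ contains a deep set exactly when $A$ computes one. Which degrees are these? We answer this question for the random degrees and for the computably enumerable (c.e.) degrees. Recall that $A$ is \emph{high} if $\emptyset''\leq_TA'$. By Martin's theorem, this holds if and only if $A$ computes a function that dominates every computable function.

\begin{thm}\label{random}
A Martin-L\"of random set $Z$ computes a deep set if and only if $Z$ is high. In fact, if $\Phi^Z$ is a deep set, then the time needed to compute $\Phi^Z\uh n$ dominates every computable function of $n$.
\end{thm}

For c.e.\ sets, domination is needed only at certain arguments.

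\begin{defn}\label{Kdom}
A \emph{weight function} is a computable function $p$ from strings, or from numbers, to the nonnegative rationals with $\sum_xp(x)<\infty$. We call $x$ \emph{$p$-tight} if $p(x)\geq2^{-K(x)}$. A function $f\colon\N\to\N$ is \emph{$K$-dominant} if, for every weight function $p$ on $\N$ and every computable $t$, we have $f(n)>t(n)$ for all but finitely many $p$-tight $n$.
\end{defn}

For a weight function $p$ we have $K\leq^+-\log p$. The tight arguments are the ones where this computable upper bound is attained. Thus the weight functions with infinitely many tight arguments correspond to the Solovay functions of \cite{BDNM}.

\begin{thm}\label{ce}
The following are equivalent for a c.e.\ set $A$.
\begin{enumerate}
\item $A$ computes a deep set.
\item $A$ computes a $K$-dominant function.
\item $A$ is Turing equivalent to a deep c.e.\ set.
\end{enumerate}
\end{thm}

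We use this characterization in both directions. First, c.e.\ degrees without deep sets can be computationally strong.

\begin{thm}\label{shallow}
\leavevmode
\begin{enumerate}
\item For every $\Sigma^0_2$ set $J$ with $\emptyset'\leq_TJ<_T\emptyset''$, there is a c.e.\ set $A$ with $A'\equiv_TJ$ that computes no deep set.
\item Every c.e.\ set is the disjoint union of two c.e.\ sets, neither of which computes a deep set.
\end{enumerate}
\end{thm}

Second, deep sets can be very weak. Recall that $A$ is \emph{$K$-trivial} if $K(A\uh n)\leq^+K(n)$. This is equivalent to being \emph{low for $K$}, that is, to $K\leq^+K^A$.

\begin{thm}\label{weak}
\leavevmode
\begin{enumerate}
\item For every $\Delta^0_2$ order $g$, there is a deep c.e.\ set $A$ such that $K(x)\leq^+K^A(x)+g(|x|)$.
\item There is a deep set $X$ such that $K(X\uh n)\leq^+K(n)+g(n)$ for every $\Delta^0_2$ order $g$.
\end{enumerate}
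\end{thm}

The study of the degrees of deep sets was begun by Juedes, Lathrop, and Lutz \cite{JLL}, who found a deep set in every high degree. Bennett had shown that no deep set is truth-table reducible to a Martin-L\"of random set. For Turing reductions, Bienvenu and Porter \cite{BP} proved that the oracles computing a deep set form a null class. The high sets form a null class, so Theorem \ref{random} implies their result and identifies the random exceptions. It also holds for Schnorr random sets, because a Schnorr random set that is not high is Martin-L\"of random \cite{NST}. (Here we mean its first assertion.)

Moser and Stephan \cite{MS} proved that $K$-trivial sets are shallow. Since $K$-triviality is closed downward under $\leq_T$, such sets compute no deep set. To our knowledge, they were the only c.e.\ sets known to have this property. They are all low and are closed under join, and Theorem \ref{shallow} shows that neither fact extends to the whole class. Its first part also shows that highness is the only condition on the jump that guarantees a deep set.

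On the other side, Downey, McInerney, and Ng \cite{DMN} built a superlow deep c.e.\ set. Theorem \ref{weak}(1) strengthens this. Indeed, for $g(n)=\lfloor\frac12\min_{|x|\geq n}K(x)\rfloor$ it gives $K\leq^+2K^A$, so $A$ is jump traceable and hence, being c.e., superlow. Lathrop and Lutz \cite{LL} proved the version of Theorem \ref{weak}(2) for computable orders, and Moser and Stephan \cite[Section 4.4]{MS} asked about $\Delta^0_2$ orders. Our answer is a short deduction from a theorem of Herbert \cite{Herbert}.

Our starting point is Li's construction of a deep $1$-generic set \cite{Li}, which develops methods of \cite{DMN} and of H\"olzl, Kr\"aling, and Merkle \cite{HKM}. Li makes an initial segment deep in one of two ways. One is to diagonalize against the time bound. The other, used when genericity interferes, is to compress \emph{all} strings whose lengths lie in a window of small weight. The second move never inspects the set under construction, so it is really a compression of the lengths. Definition \ref{Kdom} isolates this dichotomy: at almost every $n$, either there is time to diagonalize or $n$ is not tight. Theorem \ref{ce} says that the c.e.\ degrees have no other source of depth. For Theorem \ref{weak}(1), we choose between the two moves by comparing their costs. For Theorems \ref{random} and \ref{shallow}, we defeat both moves at once by placing tight arguments where a given computation is fast.

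The next proposition marks the limits of these results. In particular, we do not obtain a characterization for arbitrary degrees.

\begin{prop}\label{limits}
\leavevmode
\begin{enumerate}
\item Theorem \ref{random} fails for Kurtz random sets.
\item Some deep set computes no $K$-dominant function.
\item Theorem \ref{weak}(1) fails for $\Delta^0_3$ orders, and the set in Theorem \ref{weak}(2) cannot be $\Delta^0_2$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The deep set of \cite{Li} is $\Delta^0_2$ and $1$-generic, so it is low and Kurtz random.

(2) There is a deep set of hyperimmune-free degree \cite{MS}. Since Solovay functions exist, no $K$-dominant function has a computable bound.

(3) The inequality in Theorem \ref{weak}(1) gives $K(A\uh n)\leq^+K(n)+g(n)$. Baartse and Barmpalias \cite{BB} found a $\Delta^0_3$ order $g$ for which this implies that $A$ is $K$-trivial, and hence shallow. Next, let $X$ be deep and $\Delta^0_2$. As $X$ is not $K$-trivial,
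$$h(n)=\max\big(\{0\}\cup\{K(X\uh m)-K(m):m\leq n\}\big)$$
is a $\Delta^0_2$ order. The inequality in Theorem \ref{weak}(2) fails for $g=\lfloor h/2\rfloor$ along the arguments where $h$ increases.
\end{proof}

\begin{remark}\label{conv}
We use the following conventions. The partial computable functions are listed as $\varphi_e$, the Turing functionals as $\Phi_e$, and $\N^{[i]}=\{\langle i,y\rangle:y\in\N\}$. A computation of at most $s$ steps queries only numbers below $s$. For $\varphi_e$ and $\Phi_e$ its value is at most $s$, and for $\U$ its program has length at most $s$. The \emph{coding theorem} states that if $\mu\geq0$ is computably approximable from below and $\sum_x\mu(x)<\infty$, then $\mu(x)\leq2^{c-K(x)}$ for some $c$ and all $x$.
\end{remark}

We close the introduction with two known facts, restated in terms of tightness. For the first see \cite{JLL,BDM}. The second is the form of the slow growth law given in \cite{BP}.

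\begin{lem}\label{tight}
A set is shallow if and only if it has infinitely many $p$-tight initial segments for some weight function $p$.
\end{lem}
\begin{proof}
If $K^t(X\uh n)\leq K(X\uh n)+c$ infinitely often, take $p=2^{c-K^t}$. Conversely, given $p$, choose $c$ with $p\leq2^{c-K}$. Let $t(n)$ be the least $s$ such that $p(x)\leq2^{c-K_s(x)}$ whenever $|x|\leq n$. Then $t$ is computable, and $K^t(x)\leq K(x)+c$ for every $p$-tight $x$.
\end{proof}

\begin{lem}\label{push}
Let $p$ be a weight function. Let $F$ be a partial computable function, defined wherever $p$ is positive, such that $F^{-1}(y)$ is finite and can be computed from $y$. Then there is a weight function $q$ such that $F(x)$ is $q$-tight whenever $x$ is $p$-tight.
\end{lem}
\begin{proof}
The function $q_0(y)=\sum_{F(x)=y}p(x)$ is a weight function. Put
$$\mu(x)=2^{-K(F(x))}\,\frac{p(x)}{q_0(F(x))}$$
if $p(x)>0$, and $\mu(x)=0$ otherwise. Then $\mu$ is approximable from below and has sum at most $1$, so $\mu\leq2^{c-K}$ for some $c$. If $x$ is $p$-tight, then $\mu(x)\leq2^cp(x)$, that is, $2^{-K(F(x))}\leq2^cq_0(F(x))$. Take $q=2^cq_0$.
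\end{proof}

\section{The Proof of Theorem \ref{random}}
We show that the tight initial segments of a random set can be steered into any computable set that it meets infinitely often. The argument adapts the proof that random sets are shallow \cite{Bennett,JLL}, in which a slow program is padded with literal bits.

\begin{lem}\label{steer}
Let $W$ be a computable set of strings. There is a weight function $p$, vanishing outside $W$, such that every Martin-L\"of random set with infinitely many initial segments in $W$ has infinitely many $p$-tight initial segments.
\end{lem}
\begin{proof}
Suppose that $\U(\pi)$ halts in exactly $s$ steps with output $\sigma$. Let $W_\pi$ be the set of minimal elements, in the prefix ordering, of
$$\{\rho\in W:\rho\text{ properly extends }\sigma\text{ and }|\rho|\geq s\}.$$
Define
$$p(\rho)=\sum_{\pi\,:\,\rho\in W_\pi}2^{-|\pi|-|\rho|+|\U(\pi)|}.$$
Only programs that halt within $|\rho|$ steps contribute to this sum, so $p$ is computable. Each $W_\pi$ is a prefix-free set of extensions of $\U(\pi)$. Hence the total contribution of $\pi$ is at most $2^{-|\pi|}$, and $\sum_\rho p(\rho)\leq1$.

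Let $Z$ be Martin-L\"of random with infinitely many initial segments in $W$. By Chaitin's theorem, $K(Z\uh n)-n\to\infty$. So for every large $d$ there is a longest $\sigma\prec Z$ with $K(\sigma)\leq|\sigma|+d$. Let $\pi$ be a shortest program for $\sigma$. Some $\rho\prec Z$ lies in $W_\pi$. Since $\rho$ is longer than $\sigma$, we have $K(\rho)>|\rho|+d$, and therefore
$$p(\rho)\geq2^{-K(\sigma)-|\rho|+|\sigma|}\geq2^{-|\rho|-d}>2^{-K(\rho)}.$$
Thus $\rho$ is $p$-tight. As $K(\rho)>d$, infinitely many different $\rho$ arise in this way.
\end{proof}

Now let $Z$ be Martin-L\"of random and let $X=\Phi^Z$ be a set. Suppose there is a computable $t$ such that $\Phi^Z\uh n$ is computed within $t(n)$ steps for infinitely many $n$. We may assume that $t$ is strictly increasing. For $\rho$ of length $t(n)$, put $F(\rho)=\Phi^\rho\uh n$ if this computation produces $n$ bits within $t(n)$ steps. Leave $F$ undefined on all other strings.

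The domain $W$ of $F$ is computable, and $F^{-1}(y)$ is a finite set computable from $y$. Infinitely many initial segments of $Z$ lie in $W$, and $F$ maps them to distinct initial segments of $X$. By Lemmas \ref{steer} and \ref{push}, $X$ has infinitely many $q$-tight initial segments for some weight function $q$. So $X$ is shallow by Lemma \ref{tight}.

Consequently, if $X$ is deep, then the running time is a $Z$-computable function that dominates all computable functions, and $Z$ is high. Conversely, every high set computes a deep set by \cite{JLL}, or by Lemma \ref{diag} below. \qed

\section{The Proof of Theorem \ref{ce}}\label{sec:ce}
We use the system of intervals from \cite{HKM,Li}. Let $q_0,q_1,\ldots$ list the partial computable functions from strings to nonnegative rationals. For $j\geq1$, let $I_j=[2^j,2^{j+1})$. We assign $I_j$ to $q_i$ if $j\equiv2^i\pmod{2^{i+1}}$, and in that case we put
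$$L_j=2^{j+2^{i+1}+1}.$$
As $I_j$ runs through the intervals assigned to a fixed $q_i$, the ranges $[2^{j+1},L_j)$ partition a final segment of $\N$.

Suppose that $I_j$ is assigned to $q_i$. Let $T(j)$ be the first stage, if there is one, by which $q_i$ has converged on all strings of length less than $L_j$. When $T(j)$ is defined, let $\tau_j$ be the leftmost string $\tau$ of length $2^j$ that minimizes
\begin{equation}\label{mass}
\sum\{q_i(x):2^{j+1}\leq|x|<L_j\text{ and the bits of $x$ on $I_j$ spell }\tau\}.
\end{equation}
For a nondecreasing function $f$, define a set $X_f\subseteq\bigcup_jI_j$ as follows. On $I_j$ it spells $\tau_j$ if $T(j)$ is defined and $T(j)\leq f(L_j)$. Otherwise it is empty on $I_j$.

\begin{lem}\label{diag}
We have $X_f\leq_Tf$. If $f$ is computably approximable from below, then $X_f$ is c.e. If $f$ is $K$-dominant, then $X_f$ is deep.
\end{lem}
\begin{proof}
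The condition $T(j)\leq f(L_j)$ is decidable from $f$, and it is $\Sigma^0_1$ if $f$ is approximable from below. This proves the first two claims.

To describe $X_f\uh n$, it is enough to give $n$ and, for each $j$ with $2^j<n$, one bit that says whether $\tau_j$ was used. Hence $K(X_f\uh n)=O(\log n)$.

Let $f$ be $K$-dominant and let $q_i$ be a weight function with sum $S$. Suppose that $X_f\uh n$ is $q_i$-tight for every $n$ in an infinite set $H$. For large $n$, let $j(n)$ be the $j$ such that $I_j$ is assigned to $q_i$ and $2^{j+1}\leq n<L_j$. The function $n\mapsto T(j(n))$ is computable. By Lemma \ref{push} with $F(x)=|x|$, all members of $H$ are tight for a single weight function on $\N$. So for almost all $n\in H$, writing $j=j(n)$, we have
$$T(j)<f(n)\leq f(L_j),$$
and $X_f$ spells $\tau_j$ on $I_j$. The minimum of \eqref{mass} is at most $S2^{-2^j}$. Also $2^j>\varepsilon n$, where $\varepsilon=2^{-2^{i+1}-1}$. Therefore
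$$2^{-K(X_f\uh n)}\leq q_i(X_f\uh n)\leq S2^{-\varepsilon n}$$
for almost all $n\in H$. This contradicts the logarithmic bound, so $X_f$ is deep by Lemma \ref{tight}.
\end{proof}

\begin{lem}\label{modulus}
If a c.e.\ set $A$ computes a deep set, then $A$ computes a nondecreasing $K$-dominant function that is computably approximable from below.
\end{lem}
\begin{proof}
Let $X=\Phi^A$ be deep. Let $f(n)$ be the least $s$ such that, for all $m<n$, the computation $\Phi^{A_s}(m)$ halts within $s$ steps and queries only numbers on which $A_s$ and $A$ agree. Then $f\leq_TA$ and $f$ is nondecreasing. The relation $f(n)>s$ is $\Sigma^0_1$ because $A$ is c.e.

Suppose that $f(n)\leq t(n)$ for infinitely many $p$-tight $n$, where $t$ is computable and $p$ is a weight function. For each $n$, run $\Phi^{A_{t(n)}}(m)$ for $t(n)$ steps for every $m<n$. If this produces a string $x_n$ of length $n$, put $q(x_n)=p(n)$. Let $q$ be $0$ on all other strings. Then $q$ is a weight function.

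If $f(n)\leq t(n)$, then $x_n=X\uh n$. If $n$ is also $p$-tight, then
$$q(X\uh n)\geq2^{-K(n)}\geq2^{-K(X\uh n)-c}$$
for a constant $c$. So $X$ has infinitely many $2^cq$-tight initial segments, contrary to Lemma \ref{tight}.
\end{proof}

Lemma \ref{modulus} shows that (1) implies (2). If $f$ is the function it provides, then $X_f\oplus A$ is a deep c.e.\ set of the same degree as $A$, so (1) also implies (3). Clearly (3) implies (1). Finally, if $f\leq_TA$ is $K$-dominant, then so is $n\mapsto\max_{m\leq n}f(m)$, and Lemma \ref{diag} gives (1). \qed

\section{The Proof of Theorem \ref{shallow}}
By Theorem \ref{ce}, we must make each function computed by our set small at infinitely many tight numbers. We cannot recognize tight numbers, but we may choose the weight function. A strategy with a parameter $k$ puts weight $2^{-k}$ on a witness $n$ at which the function is currently small, and it preserves that computation. If it later sees that $K(n)<k$, it looks for another witness. The next lemma shows that the discarded witnesses are affordable. It is a variant of Solovay's construction, which is also behind the shallowness of weakly $2$-generic sets, a result of Bienvenu, Delle Rose, and Merkle presented in \cite{Li}.

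\begin{lem}\label{witness}
Let $E\subseteq\N\times\N$. Suppose that $\{k:(k,n)\in E\}$ is a finite set that can be computed from $n$, and that for each $k$ there is at most one $n$ with $(k,n)\in E$ and $K(n)\geq k$. Then
$$p(n)=\sum_{k\,:\,(k,n)\in E}2^{-k}$$
is a weight function, and $n$ is $p$-tight whenever $(k,n)\in E$ and $K(n)\geq k$.
\end{lem}
\begin{proof}
The pairs with $K(n)\geq k$ contribute at most $\sum_k2^{-k}=2$ to the sum of $p$. The other pairs contribute at most $\sum_n\sum_{k>K(n)}2^{-k}=\sum_n2^{-K(n)}\leq1$. The remaining claims are immediate.
\end{proof}

For part (1), we insert these strategies into a tree proof of the Sacks jump theorem. Fix uniformly c.e.\ sets $V_i$ such that $i\in J$ if and only if $V_i$ is finite.

\medskip
\emph{Requirements:}
\begin{itemize}
\item[$C_i$:] $A\cap\N^{[i]}$ is finite if $i\in J$, and cofinite in $\N^{[i]}$ otherwise.
\item[$P_i$:] $J$ decides, uniformly in $i$, whether $\Phi_i^A(i)$ halts.
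\item[$N_e$:] If $\Phi_e^A$ is total, then it is not $K$-dominant.
\end{itemize}

The tree of strategies is $\{\infty,w\}^{<\omega}$, with $\infty$ to the left of $w$. The current path $\delta_s$ has length $s$, and its initial segments are \emph{visited} at stage $s$. To define $\delta_s(i)$, let $s'$ be the last stage before $s$ at which $\delta_s\uh i$ was visited, or $0$ if there is none. Put $\delta_s(i)=\infty$ if $V_{i,s}\neq V_{i,s'}$, and $\delta_s(i)=w$ otherwise.

Let $\delta=\liminf_s\delta_s$ be the true path. Then $\delta(i)=\infty$ if and only if $i\notin J$. Moreover, if $i\in J$, then $\delta_s(i)=\infty$ for only finitely many $s$.

\medskip
\emph{Strategies:} A node $\alpha$ has a threshold $r_\alpha$, a parameter $k_\alpha=\langle\alpha,r_\alpha\rangle$, a flag, and possibly a witness $n_\alpha$. To \emph{initialize} $\alpha$ at stage $s$ is to set $r_\alpha=s$, lower its flag, and cancel its witness. A node $\alpha$ of length $i=\langle e,j,l\rangle$ \emph{requires attention} at stage $s$ if one of the following holds.
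\begin{enumerate}
\item[(a)] Its flag is down and $\Phi_i^{A_s}(i)$ halts within $s$ steps.
\item[(b)] It has no witness, or $K_s(n_\alpha)<k_\alpha$. In addition, there is an $n\leq s$ such that $K_s(n)\geq k_\alpha$, the computation $\Phi_e^{A_s}(n)$ halts within $s$ steps, and $\varphi_j(n)$ does not halt within $s$ steps.
\end{enumerate}
When $\alpha$ \emph{acts}, it raises its flag if (a) holds. If (b) holds, it takes the least such $n$ as its witness and puts $(k_\alpha,n)$ into a set $E_{e,j}$. In either case it initializes all its proper extensions.

\medskip
\emph{Construction:} At stage $0$, initialize every node and let $A_0=\emptyset$. At stage $s>0$, do the following.
\begin{enumerate}
\item Initialize all nodes to the right of $\delta_s$.
\item For each $i<s$ with $\delta_s(i)=\infty$, the node $\gamma=\delta_s\uh(i+1)$ enumerates every $x\in\N^{[i]}$ with $r_\gamma<x\leq s$. This defines $A_s$.
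\item The shortest visited node that requires attention, if there is one, acts.
\end{enumerate}

\medskip
\emph{Verification:} We first check that the computations chosen on the true path are preserved.

\begin{lem}\label{preserve}
Each $\alpha\prec\delta$ is initialized finitely often and acts finitely often. If it acts at a stage $s$ after its last initialization, then $A_s\uh s=A\uh s$.
\end{lem}
\begin{proof}
By induction, the proper initial segments of $\alpha$ eventually stop acting. Also, $\delta_s$ is to the left of $\alpha$ only finitely often. So $\alpha$ has a last initialization and a final parameter $k$. After that it raises its flag at most once. Each witness that it replaces has complexity less than $k$ and is never chosen by $\alpha$ again, and there are finitely many such numbers. Thus $\alpha$ acts finitely often.

Let $\alpha$ act at a stage $s$ after its last initialization, and suppose that a node $\gamma$ puts a new number $x<s$ into $A$ at a later stage. Then $\gamma$ is not to the left of $\alpha$, since otherwise $\alpha$ would be initialized. If $\gamma$ is to the right of $\alpha$ or properly extends it, then $\gamma$ was initialized at stage $s$, so $r_\gamma\geq s>x$, which is impossible. Hence $\gamma\preceq\alpha$. But thresholds never decrease, so $\gamma$ had already enumerated $x$ by stage $s$. This is a contradiction.
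\end{proof}

\begin{lem}\label{jump}
$A'\equiv_TJ$.
\end{lem}
\begin{proof}
If $i\in J$, then numbers from $\N^{[i]}$ enter $A$ at only finitely many stages. If $i\notin J$, then $\delta\uh(i+1)$ enumerates all members of $\N^{[i]}$ above its final threshold. So $C_i$ holds, and $J\leq_TA'$ by the limit lemma.

Conversely, $J$ computes $\alpha=\delta\uh i$. Using $\emptyset'\leq_TJ$, it finds the last initialization of $\alpha$ and decides whether $\alpha$ raises its flag afterwards. By Lemma \ref{preserve}, this happens if and only if $\Phi_i^A(i)$ halts.
\end{proof}

\begin{lem}\label{notdom}
$A$ computes no $K$-dominant function.
\end{lem}
\begin{proof}
Let $\Phi_e^A$ be total. Since $\delta\leq_TA'$, there is an $A$-computable sequence of nodes $\beta_s$, with $|\beta_s|=s$, that converges pointwise to $\delta$. Let $h(n)$ be the least $s\geq n$ such that $\delta_s\uh n=\beta_s\uh n$ and $\Phi_e^{A_s}(n)$ halts within $s$ steps. Every sufficiently late stage at which $\delta\uh n$ is visited has these properties, so $h$ is total and $h\leq_TA$.

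By Lemma \ref{jump}, $A$ is not high. Hence there is a total $\varphi_j$ with $h(n)<\varphi_j(n)$ for infinitely many $n$. Let $u(n)\geq\varphi_j(n)$ be the running time of $\varphi_j(n)$. A pair $(k,n)$ can enter $E_{e,j}$ only before stage $u(n)$. All pairs with the same $k$ come from a single node with no initialization in between, and that node replaces a witness $n$ only if $K(n)<k$. So Lemma \ref{witness} applies to $E_{e,j}$ and gives a weight function $p$.

Let $\alpha\prec\delta$ have length $\langle e,j,l\rangle$ and final parameter $k$. We claim that $\alpha$ has a final witness $n$ with $K(n)\geq k$. If not, then the first sentence of (b) holds for $\alpha$ at all late stages. Take a large $n$ with $h(n)<\varphi_j(n)$, and let $s=h(n)$. Then $K_s(n)\geq K(n)\geq k$ and $\alpha\preceq\beta_s\uh n=\delta_s\uh n$. So $\alpha$ is visited and requires attention at stage $s$, and some initial segment of $\alpha$ acts. Since $s$ can be arbitrarily large, this contradicts Lemma \ref{preserve}.

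The final witness $n$ is $p$-tight. It was chosen at a stage $s<u(n)$ after the last initialization of $\alpha$. By Lemma \ref{preserve},
$$\Phi_e^A(n)=\Phi_e^{A_s}(n)\leq s<u(n).$$
Different values of $l$ give different parameters $k$. As $K(n)\geq k$, we obtain infinitely many such $n$. So $\Phi_e^A$ is not $K$-dominant.
\end{proof}

Together with Theorem \ref{ce}, the last two lemmas prove part (1).

\medskip
For part (2), we use the same strategies in the Sacks splitting construction. Let $C$ be c.e., with $C_0=\emptyset$ and at most one number entering at each stage. We build a partition $C=A^0\cup A^1$. For $a\in\{0,1\}$, let $u_{a,e}(n)$ be the least stage $s\geq n$ at which $\Phi_e^{A^a_s}(n)$ halts within $s$ steps.

The strategies are indexed by the codes $m=\langle a,e,l\rangle$ with $a\in\{0,1\}$. Strategy $m$ has a restraint $r_m$, a parameter $k_m$, and possibly a witness $n_m$. Initializing it at stage $s$ cancels the witness and sets $r_m=0$ and $k_m=\langle m,s\rangle$. All strategies are initialized at stage $0$. Stage $s>0$ has two steps.
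\begin{enumerate}
\item If $x$ enters $C$, find the least $m=\langle a,e,l\rangle$ with $x<r_m$. Put $x$ into $A^{1-a}$ and initialize all $m'>m$. If there is no such $m$, put $x$ into $A^0$.
\item Consider each $m=\langle a,e,l\rangle\leq s$ that has no witness or has $K_s(n_m)<k_m$. If some $n$ satisfies $u_{a,e}(n)=s$ and $K_s(n)\geq k_m$, make the least such $n$ the witness, put $(k_m,n)$ into a set $E^a_e$, and set $r_m=s$.
\end{enumerate}

A strategy that is initialized finitely often chooses finitely many witnesses, as in Lemma \ref{preserve}. Its restraint is then bounded, so it initializes other strategies finitely often. By induction, this applies to every strategy. If a number below $r_m$ enters $A^a$, where $m=\langle a,e,l\rangle$, then $m$ is initialized. So the computation at a final witness is preserved.

Suppose that $f=\Phi_e^{A^a}$ is total. Then $u_{a,e}$ is total and computable, and Lemma \ref{witness} applies to $E^a_e$ and gives a weight function $p$. Let $k$ be the final parameter of $\langle a,e,l\rangle$. Every large $n$ satisfies $K(n)\geq k$ and is available as a witness at stage $u_{a,e}(n)\geq n$. So this strategy has a final witness $n$ with $K(n)\geq k$. This $n$ is $p$-tight, and $f(n)\leq u_{a,e}(n)$. Varying $l$ gives infinitely many such $n$, so $f$ is not $K$-dominant. By Theorem \ref{ce}, $A^a$ computes no deep set. \qed

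\section{The Proof of Theorem \ref{weak}}
Fix a $\Delta^0_2$ order $g$ with a computable approximation $g_s$. For part (1), we enumerate a set $B$ with $K(x)\leq^+K^B(x)+g(|x|)$ whose settling time
$$f(n)=\min\{s:B_s\uh n=B\uh n\}$$
is $K$-dominant. This suffices, because Theorem \ref{ce} then gives a deep c.e.\ set $A\equiv_TB$, and $K^A$ and $K^B$ agree up to a constant.

As in earlier work on lowness up to an order \cite{HW,Herbert}, we sort the strings into finite levels. Let
$$F_v=\{x:(\exists s\geq|x|)(\forall m\leq|x|)\,[g_s(m)<(v+1)^3]\}.$$
These sets are uniformly c.e., and $F_v$ contains every $x$ with $g(|x|)<(v+1)^3$. Each $F_v$ is finite. Indeed, if $g_s(m)\geq(v+1)^3$ for all $s\geq s'$, then $F_v$ contains no string of length at least $\max(m,s')$.

Fix $c_0$ such that $K^Y(x)\leq2|x|+c_0$ for all $x$ and $Y$. Let $(p_i,t_i)_{i\in\N}$ list all pairs of partial computable functions on $\N$, where $p_i$ takes nonnegative rational values and $t_i$ takes values in $\N$.

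\medskip
\emph{Requirements:}
\begin{itemize}
\item[$D_i$:] If $p_i$ and $t_i$ are total and $\sum_np_i(n)\leq1$, then for every $c$ and almost all $n$, either $f(n)>t_i(n)$ or $2^cp_i(n)<2^{-K(n)}$.
\item[$Q_v$:] $K(x)\leq^+K^B(x)+v^3$ for all $x\in F_v$, with a constant independent of $v$.
\end{itemize}

\medskip
\emph{Strategies:} The $Q_v$-strategy keeps track of apparent $B$-descriptions. At the end of a stage $s\geq v$, it considers each pair $(\pi,x)$ such that $x\in F_{v,s}$, $|\pi|\leq2|x|+c_0$, and $\U^{B_s}(\pi)=x$ within $s$ steps. If there is no live record of level $v$ for this pair, it creates a new \emph{record} for the pair, with \emph{level} $v$, \emph{weight} $2^{-|\pi|}$, and \emph{rank} $0$. The record is \emph{live} until a number less than $s$ enters $B$, at which point it is \emph{killed}. Its rank may grow during the construction. With
$$M_v=4^{v+1}\qquad\text{and}\qquad R_v=2v+2,$$
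the \emph{price} of a record of level $v$, weight $w$, and current rank $j$ is $wM_v^{\,j-R_v}$.

The $D_i$-strategy works at stages $s_0<s_1<\cdots$ in $\N^{[i]}$. Here $s_0$ and $s_1$ are the first two members of $\N^{[i]}$. For $r\geq1$, let $s_{r+1}$ be the least $s>s_r$ in $\N^{[i]}$, if there is one, such that
\begin{itemize}
\item $p_i(n)$ and $t_i(n)$ have converged by stage $s$, and $t_i(n)<s$, for all $n\leq s_r$;
\item $\sum_{n\leq s_r}p_i(n)\leq1$.
\end{itemize}
At stage $s_{r+1}$ the strategy treats the \emph{window} $I=(s_{r-1},s_r]$. Let $\eta=\sum_{n\in I}p_i(n)$. A record is \emph{threatened} if it is live and was created after stage $s_{r-1}$. These are exactly the records that would be killed by enumerating $s_{r-1}$. The strategy follows the first case that applies.
\begin{enumerate}
\item Some threatened record has level less than $i$. Do nothing.
\item The total price of the threatened records is at most $\eta$. Enumerate $s_{r-1}$ into $B$.
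\item Otherwise, let $v$ be the least level of a threatened record. \emph{Compress} the window by adding $2^vp_i(n)$ to $\mu(n)$ for each $n\in I$. Then raise the rank of every threatened record by $1$.
\end{enumerate}
Case (3) is the compression of a light window used in \cite{DMN,Li}. The difficulty here is that a record spared by one strategy can be killed by another, which wastes the compression. Ranks control this waste, since a record becomes much more expensive to kill each time it is spared.

\medskip
\emph{Construction:} Begin with $B$ empty and $\mu=0$. At a stage $s\in\N^{[i]}$, let the $D_i$-strategy treat a window if one is due. This defines $B_s$. Then create the new records.

\medskip
\emph{Verification:} A record created at stage $s$ can be threatened by $D_i$ at stage $s_{r+1}$ only if $s_{r-1}<s<s_{r+1}$, and this holds for at most two values of $r$. A record of level $v$ can be killed, or have its rank raised, only by $D_0,\ldots,D_v$. So its rank never exceeds $R_v$. For $j\leq R_v$, let $Y_{v,j}$ be the total weight of the records of level $v$ that ever reach rank $j$.

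\begin{lem}\label{ranks}
$Y_{v,j}\leq(v+2)M_v^{R_v-j}$. Moreover, only finitely many records of each level are created.
\end{lem}
\begin{proof}
The records of level $v$ that are never killed correspond to distinct programs in the domain of $\U^B$. So their total weight is at most $1$.

The windows of $D_i$ are disjoint, and their values $\eta$ add up to at most $1$. Hence the records killed by $D_0,\ldots,D_v$ have total price at most $v+1$, where each price is taken when the record is killed. A record of level $v$ and weight $w$ that has reached rank $j$ has price at least $wM_v^{\,j-R_v}$. Therefore
$$Y_{v,j}\leq1+(v+1)M_v^{R_v-j}\leq(v+2)M_v^{R_v-j}.$$
Since $F_v$ is finite, the weights of the records of level $v$ have a positive lower bound. As $Y_{v,0}$ is finite, so is the number of these records.
\end{proof}

\begin{lem}\label{cost}
$\sum_n\mu(n)<\infty$.
\end{lem}
\begin{proof}
In case (3) the sum of $\mu$ grows by $2^v\eta$, where $\eta$ is less than the total price of the threatened records and $v$ is their least level. So the increase is covered if we charge each threatened record of level $v'$ with $2^{v'}$ times its price. A record is charged at rank $j$ at most once, and it then reaches rank $j+1$. By Lemma \ref{ranks},
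$$\sum_n\mu(n)\leq\sum_v2^v\sum_{j<R_v}M_v^{\,j-R_v}Y_{v,j+1}\leq\sum_v\frac{2^v(2v+2)(v+2)}{4^{v+1}}<\infty.\qedhere$$
\end{proof}

\begin{lem}
$f$ is $K$-dominant.
\end{lem}
\begin{proof}
By Lemma \ref{cost} and the coding theorem, $\mu\leq2^{d-K}$ for some $d$. Let $t$ be computable, and let $p$ be a weight function on $\N$ with sum at most $2^c$. Choose $i$ with $(p_i,t_i)=(2^{-c}p,t)$. Then $D_i$ treats infinitely many windows, and they cover a final segment of $\N$.

Fix $v_0>\max(i,c+d)$. By Lemma \ref{ranks}, for almost every window all threatened records have level at least $v_0$. Let $n$ lie in such a window $(s_{r-1},s_r]$. Case (1) does not apply to it.

In case (2), the number $s_{r-1}<n$ enters $B$ at stage $s_{r+1}$. It was not in $B$ before, since only $D_i$ enumerates members of $\N^{[i]}$. So $f(n)\geq s_{r+1}>t(n)$.

In case (3), we have $2^{v_0-c}p(n)\leq\mu(n)\leq2^{d-K(n)}$. So $p(n)<2^{-K(n)}$, and $n$ is not $p$-tight.
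\end{proof}

\begin{lem}
$K(x)\leq^+K^B(x)+g(|x|)$.
\end{lem}
\begin{proof}
Start with $\nu=0$, and add $2^{-v^3-|\pi|}$ to $\nu(x)$ whenever a record of level $v$ is created for $(\pi,x)$. By Lemma \ref{ranks},
$$\sum_x\nu(x)=\sum_v2^{-v^3}Y_{v,0}\leq\sum_v(v+2)2^{4(v+1)^2-v^3}<\infty.$$
Given $x$, choose $v$ with $v^3\leq g(|x|)<(v+1)^3$. Then $x\in F_v$, so a shortest $B$-description of $x$ eventually receives a record of level $v$. Hence $\nu(x)\geq2^{-g(|x|)-K^B(x)}$, and the coding theorem gives the result.
\end{proof}

This proves part (1). For part (2), we use Herbert's theorem \cite{Herbert} that every set is computable from some $Y$ such that
\begin{equation}\label{herbert}
K(Y\uh n)\leq^+K(n)+g(n)\quad\text{for every $\Delta^0_2$ order }g.
\end{equation}
Take such a $Y$ with $\emptyset''\leq_TY$. Fix a procedure that, with oracle $Y$, enumerates exactly the indices of the total computable functions. Let $G_m$ be the set of indices it lists within $m$ steps, so that $G_m$ depends only on $Y\uh m$. With $\max\emptyset=0$, put
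$$h(n)=1+\max\{\varphi_e(x):x\leq n\text{ and }e\in G_m\text{ for some $m$ with }16^m\leq n\}.$$
This function is nondecreasing and dominates every computable function. So the set $X=X_h$ of Section \ref{sec:ce} is deep by Lemma \ref{diag}.

If $I_j$ is assigned to $q_i$, then $2^i\leq j$, so $L_j\leq2^{3j+1}\leq16^j$. Thus $h(L_j)$ can be computed uniformly from $Y\uh j$. To compute $X\uh n$, we need $h(L_j)$ only for $2^j<n$. Hence a single partial computable function maps $Y\uh n$ to $X\uh n$ for every $n$. It follows that $K(X\uh n)\leq^+K(Y\uh n)$, and \eqref{herbert} completes the proof. \qed

\end{document}
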